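\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}

\title[A short reduction of the Kohayakawa--Kreuter conjecture]{A short reduction of the Kohayakawa--Kreuter conjecture to a colouring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k$-uniform hypergraphs $G,H_1,\dots,H_r$, let $G\to(H_1,\dots,H_r)$ mean that every $r$-edge-colouring of $G$ has, for some $i$, a copy of $H_i$ in colour $i$. Bowtell, Hancock and Hyde showed that the $0$-statement of the Kohayakawa--Kreuter conjecture, as well as its analogue for hypergraphs, follows from a deterministic colouring statement. For graphs this was shown independently by Kuperwasser, Samotij and Wigderson. We give a short, self-contained proof for every $k$. It consists of one density inequality, a count of trees and a single union bound, and it treats equal and unequal $k$-densities together.
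\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k,r\geq 2$ and let $G,H_1,\dots,H_r$ be $k$-uniform hypergraphs, or \emph{$k$-graphs} for short. The notation $G\to(H_1,\dots,H_r)$ means that in every colouring of $E(G)$ with colours from $[r]:=\{1,\dots,r\}$, some colour $i$ appears on all edges of a copy of $H_i$. We study this property for the binomial random $k$-graph $G^k_{n,p}$, which has $n$ vertices and contains each possible edge independently with probability $p$.

We need some standard density parameters. A $k$-graph is \emph{non-empty} if it has an edge. For a non-empty $k$-graph $J$, let
\[
d_k(J):=\begin{cases}(e(J)-1)/(v(J)-k)&\text{if } v(J)>k,\\ 1/k&\text{if } v(J)=k.\end{cases}
\]
For a non-empty $k$-graph $H$, let
\[
m(H):=\max_J \frac{e(J)}{v(J)}\qquad\text{and}\qquad m_k(H):=\max_J d_k(J),
\]
where $J$ ranges over the non-empty subhypergraphs of $H$. Call $H$ \emph{strictly $k$-balanced} if only $J=H$ attains the second maximum. R\"odl and Ruci\'nski~\cite{rr1,rr2} proved that if $H$ is a graph containing a cycle, then the threshold for $G^2_{n,p}\to(H,\dots,H)$ is $n^{-1/m_2(H)}$.

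\subsection{The Kohayakawa--Kreuter conjecture}

When different colours forbid different graphs, a further density is needed. For non-empty $k$-graphs with $m_k(H_1)\geq m_k(H_2)$, let
\[
d_k(J,H_2):=\frac{e(J)}{v(J)-k+1/m_k(H_2)}\qquad\text{and}\qquad m_k(H_1,H_2):=\max_J d_k(J,H_2),
\]
where $J$ ranges over the non-empty subhypergraphs of $H_1$. If only $J=H_1$ attains this maximum, then $H_1$ is \emph{strictly balanced with respect to $d_k(\cdot,H_2)$}.

\begin{conj}[Kohayakawa and Kreuter~\cite{kk}, as amended in~\cite{kss}]\label{conj:kk}
For all graphs $H_1,\dots,H_r$ which are non-empty and satisfy $m_2(H_1)\geq\dots\geq m_2(H_r)$ and $m_2(H_2)>1$, there are $b,B>0$ with
\[
\lim_{n\to\infty}\mathbb{P}[G^2_{n,p}\to(H_1,\dots,H_r)]=
\begin{cases}0&\text{if } p\leq bn^{-1/m_2(H_1,H_2)},\\ 1&\text{if } p\geq Bn^{-1/m_2(H_1,H_2)}.\end{cases}
\]
\end{conj}

The two halves are known as the \emph{$0$-statement} and the \emph{$1$-statement}. The latter is a theorem of Mousset, Nenadov and Samotij~\cite{mns}. The former was first verified for cycles~\cite{kk}, for cliques~\cite{msss}, for a clique and a cycle~\cite{lmms}, for most pairs of regular graphs~\cite{h}, and when $m_2(H_1)=m_2(H_2)$~\cite{ks}.

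\subsection{Reducing the $0$-statement to a deterministic colouring result}

Following Bowtell, Hancock and Hyde~\cite{bhh}, we say that a pair $(H_1,H_2)$ of non-empty $k$-graphs is a \emph{heart} if $H_2$ is strictly $k$-balanced and either
\begin{itemize}
\item $m_k(H_1)=m_k(H_2)$ and $H_1$ is strictly $k$-balanced, or
\item $m_k(H_1)>m_k(H_2)$ and $H_1$ is strictly balanced with respect to $d_k(\cdot,H_2)$.
\end{itemize}
By passing to subgraphs of $H_1$ and $H_2$, it is enough to prove the $0$-statement for hearts.

A fixed $k$-graph $G$ with $m(G)\leq m_k(H_1,H_2)$ appears in $G^k_{n,p}$ with probability bounded away from zero when $p$ has order $n^{-1/m_k(H_1,H_2)}$. A $0$-statement at this density therefore requires that $G\not\to(H_1,H_2)$ in the two-colour case. The main result of~\cite{bhh} is that nothing more is required, and our purpose is to give a short proof of it.

\begin{thm}[{Bowtell, Hancock and Hyde~\cite[Theorem~1.8]{bhh}}]\label{thm:main}
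Suppose that the non-empty $k$-graphs $H_1,\dots,H_r$ satisfy $m_k(H_1)\geq\dots\geq m_k(H_r)$ and $m_k(H_2)>1$, and that $(H_1,H_2)$ is a heart. Assume that $G\not\to(H_1,H_2)$ for every $k$-graph $G$ with $m(G)\leq m_k(H_1,H_2)$. Then there is $b>0$ such that, whenever $p\leq bn^{-1/m_k(H_1,H_2)}$,
\[
\lim_{n\to\infty}\mathbb{P}[G^k_{n,p}\to(H_1,\dots,H_r)]=0.
\]
\end{thm}

Kuperwasser, Samotij and Wigderson~\cite{ksw} independently obtained this reduction for $k=2$, and also for finite families of graphs. Both papers verify the colouring assumption for most pairs. Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw} then verified it for all remaining pairs of graphs, which settled Conjecture~\ref{conj:kk}.

\subsection{Comparison with earlier proofs}

The proof in~\cite{bhh} analyses a colouring algorithm by means of several growing algorithms, and shows that a certain family $\hat{\mathcal B}$ of exceptional $k$-graphs is finite. The case $m_k(H_1)=m_k(H_2)$ has its own growing algorithms and its own finiteness proof. The proof in~\cite{ksw} is shorter, and is the closest to ours. It explores an auxiliary structure, called a core, in a Ramsey-minimal graph. The exploration has three kinds of outcome, each with its own union bound, and the argument again reduces the problem to graphs of bounded order. The case of equal densities is quoted from~\cite{ks}.

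We keep the framework of these proofs, which goes back to~\cite{rr1,kk,msss} (see also~\cite{ns}). A subhypergraph is grown by attaching a copy of $H_1$ where possible, and otherwise a copy of $H_2$ covered by copies of $H_1$. A potential function never increases, and it drops at every `degenerate' step. Our Lemma~\ref{lem:extend} is a version of the estimate at the centre of~\cite{h,bhh,ksw}. The idea of grouping copies of $H_1$ that share edges also comes from that line of work (see, for example, \cite[Appendix~C]{bhh}). Lemma~\ref{lem:count} and our use of integrality are variants of arguments of Kuperwasser and Samotij~\cite[Section~3]{ks}.

The simplification has two sources.
\begin{enumerate}
\item[(i)] We prove the potential estimate for an \emph{arbitrary} non-empty subhypergraph of a Ramsey-minimal $k$-graph $G$, by one short calculation that covers both kinds of heart. It assumes nothing about how copies of $H_1$ meet copies of $H_2$, so neither cores nor a colouring algorithm are needed.
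\item[(ii)] We grow \emph{twice}. Growing from a densest subhypergraph shows that $G$ itself is too dense. Growing from a single edge must therefore reach something too dense, and we stop as soon as it does. To our knowledge this step is new. It leaves only one kind of outcome, and removes both the finiteness argument and the customary cut-off after $\log n$ steps.
\end{enumerate}
No result from the papers above is used in our proof.

\section{Organisation}

Section~\ref{sec:notation} fixes notation and records two consequences of the definitions. In Section~\ref{sec:overview} we state a refinement of Theorem~\ref{thm:main} and two lemmas. The refinement is deduced from the lemmas in Section~\ref{sec:proof}, and the lemmas are proved in Sections~\ref{sec:extend} and~\ref{sec:count}. Section~\ref{sec:conclude} contains some closing remarks.

\section{Notation and useful results}\label{sec:notation}

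From now on, $(H_1,H_2)$ is a fixed heart of $k$-graphs with $m_k(H_2)>1/k$. Put
\[
\alpha:=m_k(H_1,H_2),\qquad \beta:=m_k(H_2),\qquad \mu:=k-\frac1\beta,\qquad K:=v(H_2)+e(H_2)v(H_1),
\]
and for any $k$-graph $F$ let
\[
\lambda_1(F):=v(F)-\frac{e(F)}{\alpha}\qquad\text{and}\qquad\lambda_2(F):=v(F)-\frac{e(F)}{\beta}.
\]
Unions and intersections of $k$-graphs are taken on vertex sets and on edge sets separately, so an intersection may have isolated vertices. We say that $X$ \emph{crosses} $F$ if $X$ has an edge in $E(F)$ and an edge outside $E(F)$.

In this notation, the definition of a heart says the same thing about $H_1$ and $H_2$.

\begin{fact}\label{fact:heart}
Let $i\in\{1,2\}$. Then $\lambda_i(H_i)=\mu$. Every non-empty $J\subsetneq H_i$ satisfies $\lambda_i(J)\geq\mu$, with equality only if $v(J)=k$.
\end{fact}

\begin{proof}
Let $J$ be non-empty. If $v(J)=k$, then $J$ is a single edge and $\lambda_2(J)=\mu$. If $v(J)>k$, then $\lambda_2(J)-\mu$ has the same sign as $\beta-d_k(J)$. Since $H_2$ is strictly $k$-balanced, this proves the case $i=2$.

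Next, $d_k(J,H_2)=e(J)/(v(J)-\mu)$, so $\lambda_1(J)-\mu$ has the same sign as $\alpha-d_k(J,H_2)$. This proves the case $i=1$ when $m_k(H_1)>\beta$. When $m_k(H_1)=\beta$, the first paragraph applies to $H_1$ and gives the assertion with $\lambda_2$ in place of $\lambda_1$. In particular $d_k(J,H_2)\leq\beta$ for all non-empty $J\subseteq H_1$, with equality for $J=H_1$. Hence $\alpha=\beta$ and $\lambda_1=\lambda_2$.
\end{proof}

It follows that $H_i$ has no isolated vertex, as deleting one would lower $\lambda_i$ below $\mu$.

A red/blue edge-colouring is \emph{valid} if it has no red $H_1$ and no blue $H_2$. A $k$-graph $G$ is \emph{Ramsey-minimal} if it has no valid colouring but every proper subhypergraph of $G$ has one. Such a $G$ is non-empty, and it has no isolated vertex because $H_1$ and $H_2$ have none. We need only two further properties, both standard.

\begin{obs}\label{obs:minimal}
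Let $G$ be Ramsey-minimal.
\begin{enumerate}
\item[(i)] Every edge of $G$ lies in a copy of $H_1$ in $G$.
\item[(ii)] Every non-empty $F\subsetneq G$ is crossed by a copy of $H_1$ or of $H_2$ in $G$.
\end{enumerate}
\end{obs}

\begin{proof}
If an edge $f$ were in no copy of $H_1$, we could extend a valid colouring of $G-f$ to $G$ by making $f$ red. This proves (i). For (ii), note that $E(F)\neq E(G)$, since $G$ has no isolated vertex. So the spanning subhypergraphs with edge sets $E(F)$ and $E(G)\setminus E(F)$ are both proper, and have valid colourings. The combined colouring of $G$ has a red $H_1$ or a blue $H_2$, and this copy must cross $F$.
\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

\subsection{An unconditional form of Theorem~\ref{thm:main}}

We prove the following statement, which makes no colouring assumption.

\begin{thm}\label{thm:refined}
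There are $b,c>0$ such that, for all $n$ and all $p\leq bn^{-1/\alpha}$, the probability that $G^k_{n,p}$ contains a Ramsey-minimal $k$-graph $G$ with $m(G)>\alpha$ is at most $n^{-c}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G^k_{n,p}\to(H_1,\dots,H_r)$. Considering colourings which use only the first two colours, we see that $G^k_{n,p}\to(H_1,H_2)$. So $G^k_{n,p}$ contains a Ramsey-minimal $G$, and the colouring assumption gives $m(G)>\alpha$. By Theorem~\ref{thm:refined}, this has probability at most $n^{-c}$.
\end{proof}

\subsection{The two lemmas}

The first lemma lets us grow any non-empty part of a Ramsey-minimal $k$-graph in bounded steps without increasing $\lambda_1$. Moreover, $\lambda_1$ decreases unless the new piece is attached along just one edge.

\begin{lem}\label{lem:extend}
Let $G$ be Ramsey-minimal and let $F\subsetneq G$ be non-empty. Then there is $X\subseteq G$ with $v(X)\leq K$ which crosses $F$ and satisfies
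\[
\lambda_1(F\cup X)\leq\lambda_1(F),\qquad\text{with equality only if } v(F\cap X)=k.
\]
\end{lem}

The second lemma says that few $k$-graphs can be grown if nearly all pieces are attached along just one edge.

\begin{define}\label{def:constructible}
Let $s,D\geq1$ be integers. A $k$-graph $F$ is \emph{$(s,D)$-constructible} if there are non-empty $k$-graphs $X_1,\dots,X_s$, each with at most $K$ vertices, such that the unions $F_i:=X_1\cup\dots\cup X_i$ have the following properties.
\begin{itemize}
\item $F_s=F$, and $X_i$ crosses $F_{i-1}$ for every $i\in\{2,\dots,s\}$.
\item At most $D$ steps $i\in\{2,\dots,s\}$ are \emph{degenerate}, meaning that $v(F_{i-1}\cap X_i)>k$.
\end{itemize}
\end{define}

Every piece contributes a new edge, so such an $F$ has $e(F)\geq s$.

\begin{lem}\label{lem:count}
For every $D$ there is $C=C(k,K,D)\geq1$ such that, for every $s$, there are at most $C^s$ isomorphism classes of $(s,D)$-constructible $k$-graphs.
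\end{lem}

\section{Proof of Theorem~\ref{thm:refined}}\label{sec:proof}

As $\alpha$ is rational, there is a positive integer $q$ such that all values of $\lambda_1$ are integer multiples of $1/q$. Put $D:=kq$, take $C$ from Lemma~\ref{lem:count}, and set $b:=1/(2C)$ and $c:=1/q$.

Let $G$ be Ramsey-minimal with $m(G)>\alpha$. Then some non-empty $J\subseteq G$ has $\lambda_1(J)<0$. Applying Lemma~\ref{lem:extend} repeatedly, we can grow $J$ to the whole of $G$ without increasing $\lambda_1$. Hence
\begin{equation}\label{eq:negative}
\lambda_1(G)<0.
\end{equation}

Now start again, with $F_1=X_1$ a single edge of $G$. As long as $\lambda_1(F_i)\geq0$, we have $F_i\neq G$ by~\eqref{eq:negative}. We may therefore take $X_{i+1}$ from Lemma~\ref{lem:extend} and put $F_{i+1}:=F_i\cup X_{i+1}$. Since $G$ is finite, we reach a first index $s$ with $\lambda_1(F_s)<0$, and then $\lambda_1(F_s)\leq-1/q$.

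We have $\lambda_1(F_1)<k$, no step increases $\lambda_1$, and each degenerate step decreases it by at least $1/q$. So the process stops at the latest at its $D$th degenerate step, and $F_s$ is $(s,D)$-constructible.

Thus every Ramsey-minimal $G$ with $m(G)>\alpha$ contains, for some $s\geq1$, an $(s,D)$-constructible $k$-graph $F$ with $\lambda_1(F)\leq-1/q$. For $p\leq bn^{-1/\alpha}$, the expected number of copies of any one such $F$ in $G^k_{n,p}$ is at most
\[
n^{v(F)}p^{e(F)}\leq b^{e(F)}n^{\lambda_1(F)}\leq b^sn^{-1/q}.
\]
By Lemma~\ref{lem:count}, the probability that any of them appears is at most $\sum_{s\geq1}(Cb)^sn^{-1/q}=n^{-c}$.\qed

\section{Proof of Lemma~\ref{lem:extend}}\label{sec:extend}

If a copy $R$ of $H_1$ shares an edge with a $k$-graph $A$, then inclusion--exclusion and Fact~\ref{fact:heart} give
\begin{equation}\label{eq:attach}
\lambda_1(A\cup R)=\lambda_1(A)+\mu-\lambda_1(A\cap R)\leq\lambda_1(A).
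\end{equation}

\medskip
\noindent{\bf Case 1:} Some copy $R$ of $H_1$ in $G$ crosses $F$.

Take $X:=R$ and apply~\eqref{eq:attach} with $A=F$. As $F\cap R$ is a non-empty proper subhypergraph of $R$, Fact~\ref{fact:heart} shows that equality forces $v(F\cap R)=k$.

\medskip
\noindent{\bf Case 2:} No copy of $H_1$ in $G$ crosses $F$.

By Observation~\ref{obs:minimal}, some copy $L\subseteq G$ of $H_2$ crosses $F$, and each edge $f\in E(L)\setminus E(F)$ lies in a copy $R_f\subseteq G$ of $H_1$. Since $R_f$ does not cross $F$, it has no edge in $F$. Let $X$ be the union of $L$ and the $R_f$. Then $X$ crosses $F$ and $v(X)\leq K$.

Call two of the $R_f$ adjacent if they share an edge. For each connected component of this relation take the union of its members, and call these unions $B_1,\dots,B_t$. Their edge sets partition $E(X)\setminus E(F)$. Each $B_j$ can be built from one copy of $H_1$ by repeatedly adding a copy which shares an edge with those already present. So~\eqref{eq:attach} gives $\lambda_1(B_j)\leq\lambda_1(H_1)=\mu$.

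Put $L_0:=L\cap F$ and $L_j:=L\cap B_j$ for $j\in[t]$. These are non-empty proper subhypergraphs of $L$ whose edge sets partition $E(L)$. By Fact~\ref{fact:heart},
\begin{equation}\label{eq:compare}
\lambda_1(B_j)\leq\mu\leq\lambda_2(L_j)\qquad\text{for every } j\in[t].
\end{equation}
We also have $v(X)\leq v(L)+\sum_{j=1}^t(v(B_j)-v(L_j))$ and $v(F\cap X)\geq v(L_0)$. Using these two bounds and then~\eqref{eq:compare}, we obtain
\begin{align*}
\lambda_1(F\cup X)-\lambda_1(F)&=v(X)-v(F\cap X)-\sum_{j=1}^t\frac{e(B_j)}{\alpha}\\
&\leq v(L)-v(L_0)+\sum_{j=1}^t\bigl(\lambda_1(B_j)-v(L_j)\bigr)\\
&\leq v(L)-v(L_0)-\sum_{j=1}^t\frac{e(L_j)}{\beta}\;=\;\lambda_2(L)-\lambda_2(L_0)\;\leq\;0,
\end{align*}
where the last inequality is Fact~\ref{fact:heart} again. Equality in the first inequality forces $v(F\cap X)=v(L_0)$, and equality in the last forces $v(L_0)=k$.\qed

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

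Let $F$, $X_i$ and $F_i$ be as in Definition~\ref{def:constructible}. We recover $F$ by gluing its pieces along a tree and then identifying a bounded number of vertices.

For each $i\geq2$, choose an index $\pi(i)<i$ and an edge $f_i$ common to $X_i$ and $X_{\pi(i)}$. Making $\pi(i)$ the parent of $i$ defines a rooted tree with $s$ nodes. Take vertex-disjoint copies of $X_1,\dots,X_s$. For each $i\geq2$ and each vertex of $f_i$, identify its copy in $X_i$ with its copy in $X_{\pi(i)}$. Call the resulting $k$-graph $F^*$. Up to isomorphism, $F^*$ is determined by
\begin{itemize}
\item an unlabelled rooted tree with $s$ nodes (at most $4^s$ choices, since a depth-first traversal consists of $2(s-1)$ moves, each up or down);
\item for each node, a $k$-graph with vertex set $[\ell]$ for some $\ell\leq K$ (at most $K2^{K^k}$ choices);
\item for each node other than the root, two ordered $k$-tuples from $[K]$ describing how it is glued to its parent (at most $K^{2k}$ choices).
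\end{itemize}
So there are at most $C_0^s$ possibilities for $F^*$, where $C_0:=4K^{2k+1}2^{K^k}$.

Sending each vertex of $F^*$ to the vertex of which it is a copy maps $V(F^*)$ onto $V(F)$ and $E(F^*)$ onto $E(F)$. Step $i\geq 2$ adds $v(X_i)-k$ vertices to $F^*$ and $v(X_i)-v(F_{i-1}\cap X_i)$ vertices to $F$. Hence
\[
v(F^*)-v(F)=\sum_{i=2}^s\bigl(v(F_{i-1}\cap X_i)-k\bigr)\leq DK,
\]
because only degenerate steps contribute to the sum. Therefore $F$ arises from $F^*$ by identifying at most $DK$ pairs of vertices and discarding repeated edges. As $v(F^*)\leq Ks\leq(2K)^s$, there are at most $(2K)^{2DKs}$ ways to do this. We may thus take $C:=C_0(2K)^{2DK}$.\qed

\section{Concluding remarks}\label{sec:conclude}

The proof gives slightly more than Theorem~\ref{thm:main}. The failure probability is at most $n^{-c}$ for every $n$, and the condition $m_k(H_2)>1$ can be relaxed to $m_k(H_2)>1/k$. In~\cite{bhh} the stronger condition is used, among other places, to establish connectivity properties of $H_1$ and $H_2$, and these play no part here.

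The arguments of~\cite{bhh,ksw} have a by-product which we bypass and do not reprove: when $m_k(H_2)>1$, the colouring assumption need only be checked for finitely many $G$. In our wider range there can be infinitely many Ramsey-minimal $G$ with $m(G)\leq m_k(H_1,H_2)$. For example, if $H_1=H_2=K_{1,2}$, then every odd cycle is such a graph.

Finally, it is noted in~\cite{bhh} that Theorem~\ref{thm:main} would be stronger if its assumption read $G\not\to(H_1,\dots,H_r)$. Our argument does not give this in general. With more colours, the crossing copy in Observation~\ref{obs:minimal}(ii) may be a copy of $H_3$, which can be too sparse for the last inequality in Section~\ref{sec:extend}.

\end{document}
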